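\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\new\-placeholder
\end{document}

\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\PP}{PP}
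\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Ish}{Ish}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Defect modules of toric varieties]{Singular cohomology and the defect module of a complete toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cobb and Schenck attached to each complete fan a defect module, which controls the forgetful map from piecewise polynomials to Minkowski weights. They asked when it is rationally free, how its regularity can be bounded, and how it changes under subdivision. We show that it is free exactly when the toric variety has no odd rational cohomology, and that injectivity of the normalized forgetful map already implies this. For fans with simplicial walls, freeness is decided by the Picard number, and generically by counting rays. We bound the regularity linearly in the number of walls, and show that a bound in terms of the individual cones exists in dimension three but in no higher dimension. Finally, up to free summands, the defect module depends only on the non-simplicial cones.
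\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a complete rational fan of dimension $n\geq 2$, and let $X$ be the associated complex toric variety. The equivariant Chow cohomology of $X$ is the ring $\PP(\Delta)$ of piecewise polynomials \cite{Pay06}, and its ordinary Chow cohomology is the ring $\MW(\Delta)$ of Minkowski weights \cite{FS97}. Both rings, and all modules below, have rational coefficients. Let $S$ be the ring of global polynomials and $\fm$ its homogeneous maximal ideal. Forgetting the torus action gives a map
$$ \bar\iota\colon \PP(\Delta)/\fm\PP(\Delta)\longrightarrow \MW(\Delta).$$
It is an isomorphism for simplicial fans. Katz and Payne \cite{KP08} found projective threefolds for which it is neither injective nor surjective.

Cobb and Schenck \cite{CS26} traced both failures to a graded $S$-module $\cD_\Delta$, the \emph{defect module} (see \S\ref{sec:defect}). They proved that there is an exact sequence
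\begin{equation}\label{eq:CS}
0\to \Tor_2^S(\cD_\Delta,\QQ)\to \PP(\Delta)/\fm\PP(\Delta)\xrightarrow{\ \bar\iota\ }\MW(\Delta)\to \Tor_1^S(\cD_\Delta,\QQ)\to 0.
\end{equation}
Thus $\bar\iota$ is an isomorphism if and only if $\cD_\Delta$ is free, and the regularity of $\cD_\Delta$ bounds the degrees in which $\bar\iota$ fails to be bijective. At the end of their introduction they pose the following problem: find geometric or combinatorial conditions on $\Delta$ that make $\cD_\Delta$ free or bound its regularity, and describe the effect of subdivision. This article answers each of the three parts.

\subsection{Freeness in terms of singular cohomology}
Write $h^{p,q}=\dim H^q(X,\Omega_X^{[p]})$, where $\Omega^{[p]}_X$ is the sheaf of reflexive differentials. Let $\cA$ be the sheaf of piecewise polynomials on $\Delta$.

\begin{theo}\label{theo:free}
For a complete fan $\Delta$, the following are equivalent:
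\begin{enumerate}
\item $\cD_\Delta$ is free;
\item $\bar\iota$ is surjective;
\item $\bar\iota$ is injective;
\item $H^k(X,\QQ)=0$ for all odd $k$;
\item $h^{p,p+1}=0$ for all $p$;
\item $H^i(\Delta,\cA)=0$ for all $i>0$.
\end{enumerate}
\end{theo}

The implications $(1)\Leftrightarrow(2)\Rightarrow(3)$ are in \cite{CS26}. It is also known that a toric variety without odd cohomology is equivariantly formal, with equivariant cohomology $\PP(\Delta)$ \cite{BBFK02,BFR09}. The theorem shows that either half of the bijectivity of $\bar\iota$ forces $X$ to be such a variety. The proof identifies the generators and relations of $\cD_\Delta$ with graded pieces of singular cohomology (Corollary \ref{coro:presentation}). For the weaker property that $\PP(\Delta)$ is free, see \cite{Sch12}.

\subsection{Fans with simplicial walls}
A \emph{wall} is a cone of dimension $n-1$. All walls are simplicial exactly when $X$ has quotient singularities outside a finite set. This holds for every toric threefold. For such fans, Theorem \ref{theo:free} reduces to a condition in degree one. Let $\Delta_r$ be the set of $r$-dimensional cones, and let $\sigma(1)$ be the set of rays of a cone $\sigma$.

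\begin{theo}\label{theo:picard}
Suppose that the walls of $\Delta$ are simplicial. Then $\cD_\Delta$ is free if and only if $H^3(X,\QQ)=0$, if and only if
$$\rank\Pic(X)=|\Delta_1|-n-\sum_{\sigma\in\Delta_n}\bigl(|\sigma(1)|-n\bigr).$$
\end{theo}

In particular, for these varieties the vanishing of $H^3$ implies the vanishing of all odd cohomology. Small perturbations of the rays of such a fan preserve its combinatorial type, so one can ask what happens for a general fan of a given type.

\begin{defi}
We call $\Delta$ \emph{sparse} if every non-empty subset $I\subset\Delta_n$ satisfies
$$\sum_{\sigma\in I}\bigl(|\sigma(1)|-n\bigr)\leq\Bigl|\bigcup_{\sigma\in I}\sigma(1)\Bigr|-n.$$
\end{defi}

\begin{coro}\label{coro:sparse}
Fix a combinatorial type of complete fans with simplicial walls. If it is not sparse, then no fan of this type has a free defect module. If it is sparse, then the defect module is free whenever the tuple of ray generators lies outside a certain proper Zariski closed subset.
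\end{coro}

This count is the one that governs generic liftings of pictures in Whiteley's work on scene analysis \cite{Whi89}. We include a direct proof of the case we need.

\begin{exam}\label{exam:prism}
The face fan of a $3$-cube is not sparse, since $6>8-3$. Hence no fan of this type has a free defect module. This covers all three cube-type fans computed in \cite[\S4]{KP08}.

The face fan of a triangular prism is sparse, so its general perturbation has a free defect module. The face fan itself does not: it is projective, while the right side of the formula in Theorem \ref{theo:picard} is $0$. So freeness, like the Betti numbers \cite{McC89}, is not determined by the combinatorial type.
\end{exam}

The hypothesis on walls in Theorem \ref{theo:picard} cannot be dropped (Example \ref{exam:join}).

\subsection{Some results about regularity and subdivisions}

\begin{theo}\label{theo:reg}
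Let $h$ be the number of distinct hyperplanes spanned by the walls of $\Delta$.
\begin{enumerate}
\item We have $\reg\cD_\Delta\leq\max\{n-1,\,h-2\}$.
\item If $n=3$ and every cone has at most $f$ facets, then $\reg\cD_\Delta\leq 2f-4$.
\end{enumerate}
\end{theo}

The first part uses the approximation method of Derksen and Sidman \cite{DS04}. The second is an analogue of DiPasquale's bounds for splines on planar complexes \cite{DiP18}. The next result shows that both bounds have the right order of growth, and that the second has no counterpart in higher dimensions.

\begin{theo}\label{theo:sharp}
\leavevmode
\begin{enumerate}
\item Let $n\geq3$, and let $Q\subset\RR^{n-1}$ be a rational simplicial polytope with the origin in its interior and with $m\geq n+1$ pairwise non-parallel facets. The face fan $\Delta$ of $Q\times[-1,1]$ has $m(n+3)/2$ walls, and $\reg\cD_\Delta=m-2$.
\item Fix $n\geq 4$. Among complete $n$-dimensional fans whose cones have at most $n+2$ rays, $\bar\iota$ can have a kernel in arbitrarily large degree. In particular, $\reg\cD_\Delta$ is unbounded on this class.
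\end{enumerate}
\end{theo}

\begin{theo}\label{theo:subdivision}
Let $\Delta$ and $\Delta'$ be complete fans in the same space.
\begin{enumerate}
\item If they have the same non-simplicial cones, then $\cD_\Delta$ and $\cD_{\Delta'}$ are isomorphic up to graded free summands. Hence their maps $\bar\iota$ have isomorphic kernels and cokernels in every degree.
\item Suppose that $\Delta$ has simplicial walls and contains every non-simplicial cone of $\Delta'$. If $\cD_\Delta$ is free, then so is $\cD_{\Delta'}$.
\item If $n\geq3$, then $\Delta$ has a subdivision whose defect module is free and a subdivision whose defect module is not free.
\end{enumerate}
\end{theo}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the background on defect modules, Ishida complexes, sheaves on fans and regularity. In \S\ref{sec:main} we construct a free resolution that links $\cD_\Delta$ to singular cohomology, and prove Theorems \ref{theo:free} and \ref{theo:picard} and Corollary \ref{coro:sparse}. Theorems \ref{theo:reg}, \ref{theo:sharp} and \ref{theo:subdivision} are proved in \S\ref{sec:other}.

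\section{Preliminaries}\label{sec:prelim}

\subsection{The defect module}\label{sec:defect}
Let $N$ be a lattice of rank $n$ with dual $M$, and let $S=\Sym M_\QQ$, with $M_\QQ$ in degree one. For a cone $\tau\subset N_\RR$, let $\tau^\perp\subset M_\QQ$ be its annihilator, and put
$$c_\tau=\dim\tau^\perp,\qquad S_\tau=S/\tau^\perp S.$$
We write $\tau\lessdot\sigma$ if $\tau$ is a facet of $\sigma$. In that case $n_{\tau,\sigma}$ is the primitive generator of the image of $\sigma$ modulo the span of $\tau$. For each ray $\rho$ we fix a rational generator $v_\rho$. The dual of an $S$-module is denoted by $(-)^\vee$.

By \cite{Bri97a}, the equivariant Chow homology $\cC$ of $X$ is the $S$-module with generators $e_\tau$ of degree $-c_\tau$, for $\tau\in\Delta$, and relations given by the image of
\begin{equation}\label{eq:presentation}
\partial_1\colon\bigoplus_{\tau}S\otimes\tau^\perp e_\tau\to\bigoplus_\tau Se_\tau,\qquad 1\otimes u\,e_\tau\mapsto u\,e_\tau-\sum_{\tau\lessdot\sigma}\langle u,n_{\tau,\sigma}\rangle e_\sigma .
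\end{equation}
Put $\delta=\partial_1^\vee$. The defect module is $\cD_\Delta=\coker\delta$. By \cite[\S2]{CS26}, we have $\ker\delta=\PP(\Delta)$ and $\ker(\delta\otimes_S\QQ)=\MW(\Delta)$, and $\bar\iota$ is the natural map $(\ker\delta)\otimes_S\QQ\to\ker(\delta\otimes_S\QQ)$.

The source of $\delta$ is generated in degrees at most $n$, and its target in degrees at most $n-1$. Hence
\begin{equation}\label{eq:upper}
\reg\cD_\Delta\leq\max\{n-1,\ \reg\PP(\Delta)-2\}.
\end{equation}
Since $\MW(\Delta)$ vanishes in degrees above $n$, the sequence \eqref{eq:CS} gives a partial converse.

\begin{lemm}\label{lemm:lower}
If $\PP(\Delta)$ has a minimal generator of degree $k>n$, then $\bar\iota$ is not injective in degree $k$, and $\reg\cD_\Delta\geq k-2$.
\end{lemm}

\subsection{Ishida complex}
For $\tau\lessdot\sigma$, contraction with $n_{\tau,\sigma}$ maps $\bigwedge^i\tau^\perp$ to $\bigwedge^{i-1}\sigma^\perp$. Let $\varphi$ be the sum of these maps. Then $\varphi^2=0$, and we obtain the complexes of Ishida \cite{Ish87}
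$$\Ish^l_\Delta:\quad \bigwedge^lM_\QQ\to\bigoplus_{\tau\in\Delta_1}\bigwedge^{l-1}\tau^\perp\to\cdots\to\bigoplus_{\tau\in\Delta_l}\QQ,$$
in cohomological degrees $0,\ldots,l$. We use their relation to singular cohomology in the form given by Kim and Venkatesh \cite[\S3]{KV25}, which rests on \cite{Dan78,Ish87}. For a complete fan,
\begin{equation}\label{eq:hodge}
h^{p,q}=\dim H^{n-q}(\Ish^{n-p}_\Delta),\qquad \dim H^k(X,\QQ)=\sum_{p+q=k}h^{p,q}.
\end{equation}
In particular $h^{p,q}=0$ for $q<p$. Also $h^{0,q}=\dim H^q(X,\mathcal O_X)=0$ for $q>0$.

\subsection{Sheaves on fans}\label{sec:sheaves}
We follow \cite{BBFK02,BL03}. A fan is a finite topological space whose open sets are its subfans. A sheaf $\cF$ is given by stalks $\cF_\sigma$ with compatible restriction maps to faces. On the fan of faces of a single cone, every sheaf is acyclic. The sheaf $\QQ_{\geq\tau}$, which is constant on the cones containing $\tau$ and zero elsewhere, is flabby. The sheaf $\cA$ has stalks $S_\sigma$.

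For a complete fan, $\RG(\Delta,\cF)$ is represented by the cellular complex
\begin{equation}\label{eq:cellular}
C^i(\Delta,\cF)=\bigoplus_{c_\tau=i}\cF_\tau\otimes\Bigl(\bigwedge^i\tau^\perp\Bigr)^{*}
\end{equation}
by \cite[\S3]{BL03}. Its differential is restriction tensored with the transpose of $\varphi$. In lattice bases, this transpose is given by the usual incidence signs.

Let $R=\QQ[x_\rho:\rho\in\Delta_1]$. It is an $S$-algebra via $u\mapsto\sum_\rho\langle u,v_\rho\rangle x_\rho$. Let $\cR$ be the sheaf with stalks $\cR_\sigma=\QQ[x_\rho:\rho\in\sigma(1)]$, whose restriction maps set variables to zero. Decomposing by monomials shows that $\cR$ is a direct sum of sheaves of the form $\QQ_{\geq\tau}$. Hence $\cR$ is flabby, and $R\to\Gamma(\Delta,\cR)$ is surjective. There is an inclusion $\cA\subset\cR$, which is an equality on simplicial cones.

\begin{lemm}\label{lemm:subfan}
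If a subfan $\Phi\subset\Delta$ contains all the non-simplicial cones, then the restriction $H^i(\Delta,\cA)\to H^i(\Phi,\cA)$ is an isomorphism for $i\geq1$.
\end{lemm}
\begin{proof}
The sheaf $\cR/\cA$ is supported on a closed subset of $\Delta$ contained in the open set $\Phi$. So its cohomology relative to $\Phi$ vanishes, and $H^i(\Delta,\Phi;\cA)=H^i(\Delta,\Phi;\cR)$. This is zero for $i\geq1$, since $\cR$ is flabby.
\end{proof}

\subsection{A regularity lemma}
Recall that $\reg E$ is the largest value of $i+j$ for which $H^i_\fm(E)_j\neq0$. The following argument is an instance of the method of \cite{DS04}.

\begin{lemm}\label{lemm:approx}
Let $U_1,\ldots,U_h$ be subspaces of a finite-dimensional vector space $U$, placed in degree zero, and let $l_1,\ldots,l_h\in S$ be linear forms. Then the module
$$E=(S\otimes U)\Big/\sum_i l_iS\otimes U_i$$
has regularity at most $\max\{0,h-2\}$.
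\end{lemm}
\begin{proof}
If $h\leq2$, choose a basis of $U$ adapted to the $U_i$. Then $E$ is a direct sum of quotients of $S$ by linear forms, and the claim holds.

For $h\geq3$ we induct on $h$ and on the number of variables, the case of no variables being trivial. If the $l_i$ do not span $S_1$, then $E$ is extended from a smaller polynomial ring. So assume that they span.

Let $E_i$ be the quotient of $E$ by the image of $S\otimes U_i$. It is a module of the same kind with $h-1$ forms, so $\reg E_i\leq h-3$. The kernel of $E\to E_i$ is killed by $l_i$. Put $T=H^0_\fm(E)$. For $j\geq h-2$, the space $T_j$ maps to zero in every $E_i$, and therefore $S_1T_j=0$.

Let $x$ be a general linear form. It is a non-zero-divisor on $E/T$, so $T/xT$ embeds in $H^0_\fm(E/xE)$. By induction, $\reg E/xE\leq h-2$. Thus $T_j=xT_{j-1}=0$ for $j\geq h-1$. Finally, $(0:_Ex)\subset T$, and $\reg E=\max\{\reg(0:_Ex),\reg E/xE\}$ by \cite[Proposition 20.20]{Eis95}.
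\end{proof}

\section{Singular cohomology and the defect module}\label{sec:main}

\subsection{An equivariant Ishida complex}
We extend \eqref{eq:presentation} to a resolution. Closely related Koszul complexes appear in \cite{Bri97b}. Put
$$L_i=\bigoplus_{\tau\in\Delta}S\otimes\bigwedge^i\tau^\perp e_\tau,$$
where $\bigwedge^i\tau^\perp e_\tau$ has degree $i-c_\tau$. Let $\kappa$ be the sum over $\tau$ of the Koszul differentials of $\tau^\perp\subset S_1$. Both $\kappa$ and the components of $\varphi$ are contractions, so they anticommute. Hence $\partial=\kappa-\varphi$ makes $L_\bullet$ a complex of graded free modules. Its first differential is \eqref{eq:presentation}.

\begin{prop}\label{prop:resolution}
\leavevmode
\begin{enumerate}
\item $L_\bullet$ is a free resolution of $\cC$, and $\cC$ has a filtration with quotients $S_\tau(c_\tau)$, for $\tau\in\Delta$.
\item The minimal free resolution $F_\bullet$ of $\cC$ has terms $F_i=\bigoplus_pS(p)^{h^{p,p+i}}$.
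\item $L_\bullet^\vee\simeq\RG(\Delta,\cA)$. In particular, $\Ext_S^i(\cC,S)\simeq H^i(\Delta,\cA)$.
\end{enumerate}
\end{prop}
\begin{proof}
For each $r$, the summands with $\dim\tau\geq r$ form a subcomplex. The graded pieces of this filtration are sums of Koszul complexes, which resolve the modules $S_\tau(c_\tau)$. This proves (1).

The differential of $L_\bullet\otimes_S\QQ$ is $-\varphi$. Its part of degree $-p$ is $\Ish_\Delta^{n-p}$, with homological degree $i$ corresponding to cohomological degree $n-p-i$. By \eqref{eq:hodge}, we get $\dim\Tor^S_i(\cC,\QQ)_{-p}=h^{p,p+i}$. This proves (2).

For (3), define $L_i^\vee\to C^i(\Delta,\cA)$ by projecting to the summands with $c_\tau=i$, reducing modulo $\tau^\perp S$, and multiplying by $(-1)^i$. This map kills the image of $\kappa^\vee$, so it is a map of complexes. Filter both sides by codimension. On the graded piece belonging to $\tau$, we get the map from the dual Koszul complex to its only cohomology module. So the map is a quasi-isomorphism.
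\end{proof}

\begin{coro}\label{coro:presentation}
The module $\cD_\Delta$ is the direct sum of a free module and the cokernel of a map
$$F_0^\vee=\bigoplus_pS(-p)^{h^{p,p}}\longrightarrow F_1^\vee=\bigoplus_pS(-p)^{h^{p,p+1}}$$
with entries in $\fm$. The kernel of this map is $\PP(\Delta)=\cC^\vee$, and $\bar\iota$ is the induced map $\cC^\vee\otimes_S\QQ\to F_0^\vee\otimes_S\QQ$. Moreover,
$$\dim H^3(X,\QQ)=\dim H^1(\Delta,\cA)_1.$$
\end{coro}
\begin{proof}
The resolution $L_\bullet$ is the direct sum of $F_\bullet$ and complexes of the form $S(a)\xrightarrow{\sim}S(a)$. This gives the first two assertions.

Since $h^{0,q}=0$ for $q>0$, the module $F_i^\vee$ is generated in positive degrees for $i\geq1$. By minimality, all differentials of $F^\vee_\bullet$ vanish in degree one. Hence $\dim H^1(\Delta,\cA)_1=h^{1,2}$, which equals $\dim H^3(X,\QQ)$ by \eqref{eq:hodge}.
\end{proof}

The next proposition is what allows us to pass from injectivity of $\bar\iota$ to freeness.

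\begin{prop}\label{prop:torsion-free}
The module $\cC$ is torsion-free.
\end{prop}
\begin{proof}
By Proposition \ref{prop:resolution}(1), every associated prime of $\cC$ has the form $\fp=\tau^\perp S$. Suppose that such a prime has height $c=c_\tau>0$, and let $k(\fp)$ be its residue field. The Auslander--Buchsbaum formula gives $H_c(L_\bullet\otimes_S k(\fp))\neq0$.

The summands of $L_\bullet\otimes_S k(\fp)$ indexed by cones $\sigma$ with $\sigma^\perp\subset\tau^\perp$ form a subcomplex $K_\bullet$, on which $\kappa=0$. For any other cone $\sigma$, some element of $\sigma^\perp$ is non-zero in $k(\fp)$, so its Koszul complex is exact. Therefore $K_\bullet$ has the same homology as $L_\bullet\otimes_S k(\fp)$.

The only cones contributing to $K_c$ are the cones $\mu$ with the same span as $\tau$, and each contributes a line. Each such $\mu$ is a facet of some cone $\sigma$, because $\Delta$ is complete and $c>0$. The contraction $\bigwedge^c\mu^\perp\to\bigwedge^{c-1}\sigma^\perp$ is an isomorphism. Furthermore, $\sigma$ determines $\mu$, which is the intersection of $\sigma$ with the span of $\tau$. Hence $K_c\to K_{c-1}$ is injective, a contradiction.
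\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:free}]
We show that each condition is equivalent to the freeness of $\cC$.

If $\cC$ is free, then $F_i=0$ for $i>0$. All six conditions then follow from \eqref{eq:hodge}, Proposition \ref{prop:resolution} and Corollary \ref{coro:presentation}.

Conversely, (4) implies (5), and (5) says that $F_1=0$. If (6) holds, then $\Ext_S^i(\cC,S)=0$ for $i>0$. Since $\cC$ is graded and has finite projective dimension, it is free.

By \eqref{eq:CS}, condition (1) implies (2). If (2) holds, then $\cC^\vee=F_0^\vee$ by Nakayama's lemma. So $F_1\to F_0$ is zero, and $\cC$ is free.

Finally, assume (3). The minimal generators of $\cC^\vee\subset F_0^\vee$ are linearly independent modulo $\fm F_0^\vee$, so they are part of a basis of $F_0^\vee$. Thus $\cC^\vee$ is a free direct summand of $F_0^\vee$. Dualizing, we see that the composition $F_0\to\cC\to\cC^{\vee\vee}$ is surjective. The second map is injective by Proposition \ref{prop:torsion-free}. Hence $\cC\simeq\cC^{\vee\vee}$ is free.
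\end{proof}

\subsection{Reduction to degree one}

\begin{proof}[Proof of Theorem \ref{theo:picard}]
The sheaf $\cR/\cA$ is supported on maximal cones, so it is flabby. Hence $H^i(\Delta,\cA)=0$ for $i\geq2$, and $H^1(\Delta,\cA)$ is the cokernel of
$$\pi\colon R\longrightarrow\bigoplus_{\sigma\in\Delta_n}\cR_\sigma/S.$$
Let $\pi_1$ be the part of degree one. Its source has dimension $|\Delta_1|$, and its target has dimension $\sum_\sigma(|\sigma(1)|-n)$. Its kernel is the space of piecewise linear functions, which has dimension $n+\rank\Pic(X)$. So the formula in the theorem holds if and only if $\pi_1$ is surjective. By Corollary \ref{coro:presentation}, this is equivalent to $H^3(X,\QQ)=0$. In view of Theorem \ref{theo:free}(6), it remains to show that $\pi$ is surjective whenever $\pi_1$ is.

Assume that $\pi_1$ is surjective, and fix $\sigma\in\Delta_n$. Let $U\subset R_1$ be the space of linear forms whose restriction to every maximal cone other than $\sigma$ lies in $M_\QQ$. Then $U$ contains $M_\QQ$ and surjects onto $(\cR_\sigma)_1/M_\QQ$. Hence it surjects onto $(\cR_\sigma)_1$. The subalgebra generated by $U$ therefore surjects onto $\cR_\sigma$, and it maps into $S$ on every other maximal cone. Thus the image of $\pi$ contains the summand $\cR_\sigma/S$.
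\end{proof}

For a maximal cone $\sigma$, let $K_\sigma\subset\QQ^{\Delta_1}$ be the space of linear relations among the vectors $v_\rho$ with $\rho\in\sigma(1)$. Dualizing $\pi_1$ gives the following criterion for fans with simplicial walls:
\begin{equation}\label{eq:independent}
\cD_\Delta\text{ is free}\quad\Longleftrightarrow\quad\text{the sum of the spaces }K_\sigma\text{ is direct.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{coro:sparse}]
For a non-empty set $I\subset\Delta_n$, the spaces $K_\sigma$ with $\sigma\in I$ lie in the space of relations among the rays in $\bigcup_{\sigma\in I}\sigma(1)$. These rays span $N_\QQ$. If the sum is direct, comparing dimensions shows that $\Delta$ is sparse.

Conversely, suppose that the type is sparse. Consider tuples $(v_\rho)$ in which any $n$ vectors are independent, whether or not they define a fan. They form an irreducible variety, on which the directness in \eqref{eq:independent} is a Zariski open condition. So it suffices to find one tuple that satisfies it.

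Let $\Lambda$ be a matrix with columns indexed by $\Delta_1$, which has for each maximal cone $\sigma$ exactly $|\sigma(1)|-n$ general rows supported on $\sigma(1)$. Let $J$ be any set of $n$ columns. By sparsity and Hall's theorem, the rows can be matched to distinct columns in their supports outside $J$. Hence $\Lambda$ has full row rank even after the columns in $J$ are deleted. It follows that $\ker\Lambda\to\QQ^J$ is surjective.

A general $n$-dimensional subspace of $\ker\Lambda$ therefore projects isomorphically to every $\QQ^J$. Write a basis of this subspace as the rows of a matrix, and let the $v_\rho$ be its columns. Any $n$ of them are independent. The rows of $\Lambda$ belonging to $\sigma$ lie in $K_\sigma$, and they span it by a dimension count. Since the rows of $\Lambda$ are independent, the sum of the $K_\sigma$ is direct.
\end{proof}

\begin{exam}\label{exam:join}
Let $\Delta$ be the face fan of the join of two squares, a $5$-dimensional polytope. Let $\mu$ and $\mu'$ be the cones over the two squares. The degree one part of $\cR/\cA$ is $\QQ_{\geq\mu}\oplus\QQ_{\geq\mu'}$. Since the squares are disjoint, $R_1$ surjects onto its global sections. Hence $H^3(X,\QQ)=0$ by Corollary \ref{coro:presentation}.

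On the other hand, taking Euler characteristics in \eqref{eq:hodge} gives
$$\sum_{p,i}(-1)^ih^{p,p+i}t^p=\sum_{\tau\in\Delta}(t-1)^{c_\tau}=\frac{(t^3+t^2-t)^2-1}{t-1}=1+t+2t^3+3t^4+t^5.$$
If $\cD_\Delta$ were free, the coefficient of $t^2$ would be $\dim H^4(X,\QQ)$, which is positive since $X$ is projective. So $\cD_\Delta$ is not free.
\end{exam}

\section{Other results on the defect module}\label{sec:other}

We now prove the results on regularity and subdivisions. For each wall $\tau$, choose a generator $l_\tau$ of $\tau^\perp$. The first differential of \eqref{eq:cellular} gives an exact sequence
$$0\to\PP(\Delta)\to S^{\Delta_n}\to\bigoplus_{\tau\in\Delta_{n-1}}S/(l_\tau)\to E\to0.$$
The two middle terms have regularity zero. Together with \eqref{eq:upper}, this yields
\begin{equation}\label{eq:E}
\reg\cD_\Delta\leq\max\{n-1,\ \reg E\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:reg}]
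Let $U$ be the cokernel of the incidence map $\QQ^{\Delta_n}\to\QQ^{\Delta_{n-1}}$. For each of the $h$ hyperplanes, let $U_i\subset U$ be spanned by the walls that it contains. Then $E$ is the module of Lemma \ref{lemm:approx}, and (1) follows from \eqref{eq:E}.

Now let $n=3$. For a wall $\tau\lessdot\sigma$, let $a_{\sigma,\tau}$ be the product of the forms $l_{\tau'}$ over the other facets $\tau'$ of $\sigma$. Let $J_\sigma$ be the ideal generated by the $a_{\sigma,\tau}$. If $\sigma$ has $k$ facets, their forms are pairwise coprime, so there is a resolution
$$0\to S(-k)^{k-1}\to S(1-k)^k\to S\to S/J_\sigma\to0.$$
Thus $S/J_\sigma$ has dimension one and regularity at most $f-2$.

For a wall $\tau$ between $\sigma$ and $\sigma'$, put $E_\tau=S/(l_\tau,a_{\sigma,\tau},a_{\sigma',\tau})$. This is the quotient of a polynomial ring in two variables by two non-zero forms of degree at most $f-1$. So it has dimension at most one and regularity at most $2f-4$.

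The element $a_{\sigma,\tau}$ in the $\sigma$-component of $S^{\Delta_3}$ maps to $\pm a_{\sigma,\tau}$ in the $\tau$-component, and to zero in all others. We therefore have an exact sequence
$$\bigoplus_\sigma S/J_\sigma\to\bigoplus_\tau E_\tau\to E\to0.$$
Let $B$ be the image of the first map. The functor $H^1_\fm$ is right exact on modules of dimension at most one. Hence $H^1_\fm(B)_j=0$ for $j>f-3$, and $H^1_\fm(E)_j=0$ for $j>2f-5$. The exact sequence
$$\bigoplus_\tau H^0_\fm(E_\tau)\to H^0_\fm(E)\to H^1_\fm(B)$$
shows that $H^0_\fm(E)_j=0$ for $j>2f-4$. So $\reg E\leq2f-4$. Since $f\geq3$, part (2) follows from \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
We start with (1). Let $l_1=1,\ldots,l_m=1$ be the equations of the facets of $Q$. Put $\ell=\max_il_i$ and $P=\prod_il_i$. Let $B$ be the ring of piecewise polynomials on the face fan of $Q$. The element $\ell\in B$ is a non-zero-divisor.

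Write $z$ for the last coordinate on $\RR^n$. The maximal cones of $\Delta$ are the top cone $\{z\geq\ell\}$, the bottom cone $\{z\leq-\ell\}$, and one side cone for each facet of $Q$. Continuity across the walls gives
$$\PP(\Delta)=\bigl\{(f_+,g,f_-)\in S\times B[z]\times S:\ g|_{z=\ell}=f_+|_{z=\ell},\ \ g|_{z=-\ell}=f_-|_{z=-\ell}\bigr\}.$$
We have $\PP(\Delta)=S\oplus G$, where $G$ is defined by $f_-=0$. An element of $G$ has $g=(z+\ell)g'$ for some $g'\in B[z]$, subject to the single condition
$$2\ell\, g'|_{z=\ell}=f_+|_{z=\ell}.$$

The kernel of the projection of $G$ to $f_+$ is thus $(z^2-\ell^2)B[z]$. A polynomial $f_+$ lies in the image if and only if $f_+|_{z=0}\in\ell B$. This forces $f_+|_{z=0}$ to be divisible by every $l_i$, hence by $P$. Conversely, $P/\ell$ is a continuous piecewise polynomial. We obtain an exact sequence
$$0\to B[z](-2)\to G\to(z,P)\to0.$$
Since $Q$ is simplicial, $B[z]$ is a free $S$-module generated in degrees at most $n-1$. The ideal $(z,P)$ has regularity $m$ and a minimal generator of degree $m$. As $m\geq n+1$, the same two statements hold for $\PP(\Delta)$. Now \eqref{eq:upper} and Lemma \ref{lemm:lower} give $\reg\cD_\Delta=m-2$. There are two walls for each facet of $Q$ and one for each of its $m(n-1)/2$ ridges, which gives the stated count.

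For (2), first let $n=4$, with coordinates $(x_1,x_2,y,z)$. Fix an integer $s\geq2$ and a rational triangle $T\subset\RR^2$ with the origin in its interior. In $\RR^3$, consider the convex hull of the points $(0,0,\pm s)$ and the triangles
$$T_j=(s^2-j^2)T\times\{j\},\qquad j\in\mathbb Z,\quad |j|<s.$$
By strict concavity of $s^2-j^2$, each of the $6s-3$ edges of these triangles is an edge of the hull. Perturb the vertices of each $T_j$ slightly and rationally within the plane $y=j$, so that no two of these edges are parallel. They remain edges of the new hull $Q$.

It follows that $Q\cap\{y=j\}=T_j$. So the planes $y=j$ cut $Q$ into slices with at most six vertices, and they subdivide no facet. Since the edges of the $T_j$ are pairwise non-parallel, every facet of $Q$ is a triangle. No facet is horizontal.

Let $\Delta$ be obtained from the face fan of $Q\times[-1,1]$ by cutting the top and bottom cones into the cones over these slices. It is a complete fan whose cones have at most six rays. We keep the notation $l_i$, $\ell$ and $P$.

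Every new wall spans a hyperplane containing the plane $W=\{y=z=0\}$. Hence, for $f\in\PP(\Delta)$, the polynomials on the top pieces have a common restriction $f_+$ to $W$. Those on the bottom pieces have a common restriction $f_-$. This defines a graded $S$-linear map
$$\psi\colon\PP(\Delta)\to S/(y,z),\qquad f\mapsto f_+-f_-.$$
The polynomial on the $i$-th side cone agrees with a top piece on $\{z=l_i\}$ and with a bottom piece on $\{z=-l_i\}$. So $\psi(f)$ vanishes on the line $W\cap\{l_i=0\}$. These lines include the directions of all the edges of the $T_j$. Thus $\psi$ vanishes in degrees below $6s-3$.

However, $\psi$ is not zero. The function equal to $P$ on the top pieces, to $(z+\ell)P/2\ell$ on the sides, and to $0$ on the bottom pieces is continuous. Its image is $P|_W$, which is non-zero because no facet is horizontal. Therefore $\PP(\Delta)$ has a minimal generator of degree at least $6s-3$.

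For $n>4$, take the product of $\Delta$ with the fan of $(\mathbb P^1)^{n-4}$. Its cones have at most $n+2$ rays. Its piecewise polynomials surject onto $\PP(\Delta)$ by restriction, so they also need a generator of degree at least $6s-3$. Lemma \ref{lemm:lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:subdivision}]
For (1), let $\Phi$ be the fan of all faces of the non-simplicial cones. Extend the complex $L_\bullet^\vee$ to the left by a finite graded free resolution of $\ker\delta$. This gives a bounded complex $G^\bullet$ of graded free modules with $\cD_\Delta=\coker(G^0\to G^1)$. By Proposition \ref{prop:resolution}(3) and Lemma \ref{lemm:subfan}, it represents the truncation of $\RG(\Phi,\cA)$ in degrees at least one.

The same is true of the corresponding complex for $\Delta'$. Each of the two complexes is therefore the direct sum of the same minimal complex and complexes of the form $S(a)\xrightarrow{\sim}S(a)$. The latter contribute only free summands to the cokernel. The assertion about $\bar\iota$ follows from \eqref{eq:CS}.

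In (2), the walls of $\Delta'$ are simplicial too. Its non-zero spaces $K_\sigma$ are among those of $\Delta$, so the claim follows from \eqref{eq:independent}.

For (3), take a simplicial subdivision of $\Delta$. Its defect module is free. Choose one of its maximal cones, with generators $u_1,\ldots,u_n$, and put $w=\sum_iu_i$. Subdivide this cone into the simplicial cone generated by the $u_i+w$ and the $n$ cones
$$\sigma_j=\operatorname{cone}(u_i,\ u_i+w:\ i\neq j).$$
Its boundary is unchanged, so we get a complete fan $\Delta''$. Let $\Phi$ be the fan of faces of the $\sigma_j$. It contains all the non-simplicial cones of $\Delta''$.

The \v Cech complex of the cover by the $\sigma_j$ computes $H^\bullet(\Phi,\cA)$. An intersection of $k$ of these cones has dimension $n-k+1$ if $k<n$, and is the origin if $k=n$. Hence the Euler characteristic in degree one is
$$\sum_{k=1}^{n-1}(-1)^{k-1}\binom nk(n-k+1)=n+1+(-1)^n.$$
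Since $n\geq3$, the vector $w$ lies in the span of each $\sigma_j\cap\sigma_k$. A piecewise linear function on $\Phi$ is thus given by arbitrary values at $u_1,\ldots,u_n$, together with the common value of its linear pieces at $w$. So $\dim H^0(\Phi,\cA)_1=n+1$, and $H^i(\Phi,\cA)\neq0$ for some $i>0$. By Lemma \ref{lemm:subfan} and Theorem \ref{theo:free}, the module $\cD_{\Delta''}$ is not free.
\end{proof}

\end{document}
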